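# Complete trace expansions and the noncommutative residue for pseudodifferential boundary problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be the realization of an elliptic boundary problem of order $m>0$ in the Boutet de Monvel calculus, with a ray of minimal growth and a normal boundary condition, which may involve pseudodifferential projections. For every $A$ in the calculus, of any order and class, we prove that $\operatorname{Tr}(A(B-\lambda)^{-k})$ has a complete expansion in powers of $\lambda$ and powers times $\log\lambda$. Hence $\operatorname{Tr}(AB^{-s})$ is meromorphic on $\mathbb C$. We give conditions under which the residue at $0$ is $\frac1m$ times the noncommutative residue of $A$. For every $A$ they are met by a suitable $B$, and Wodzicki's variational formula then holds as well. An example shows that the expansion can fail for a positive elliptic realization that is not normal.

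## 1. Introduction

This paper concerns the function $\operatorname{Tr}(AB^{-s})$ when both $A$ and $B$ come from the calculus of Boutet de Monvel [BM71] on a compact $C^\infty$ manifold $X$ of dimension $n\ge2$, with boundary $X'$. We ask whether it continues meromorphically to $\mathbb C$, and whether the noncommutative residue is given by the formulas

$$\operatorname{res}A=m\operatorname{Res}_{s=0}\operatorname{Tr}(AB^{-s}),\tag{1.1}$$

$$\operatorname{res}A=m\,\frac d{du}\Big|_{u=0}\operatorname{Res}_{s=-1}\operatorname{Tr}\big((B+uA)^{-s}\big),\tag{1.2}$$

where $m$ is the order of $B$.

On a closed manifold these formulas go back to Wodzicki [W84] and Guillemin [Gu85], and the corresponding resolvent expansions are in Grubb and Seeley [GS95]. When there is a boundary, let $A=P_++G$ act in a hermitian vector bundle $E$. Here $P$ is a classical pseudodifferential operator (ψdo) with the transmission property, $P_+=r^+Pe^+$ is its truncation to $X$, and $G$ is a polyhomogeneous singular Green operator (s.g.o.). Fedosov, Golse, Leichtnam and Schrohe [FGLS96] defined

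$$\operatorname{res}A=(2\pi)^{-n}\int_{S^*X}\operatorname{tr}p_{-n}\,d\sigma+\operatorname{res}_{X'}(\operatorname{tr}_nG),\tag{1.3}$$

where $\operatorname{tr}_n$ is the normal trace. They showed that, with Wodzicki's residue $\operatorname{res}_{X'}$ on the boundary block, this is a continuous trace on the calculus.

Grubb and Schrohe [GSc01] obtained complete trace expansions when $B$ is the Dirichlet realization of a second order strongly elliptic differential operator with scalar principal symbol near $X'$. They proved (1.1) for $G$ of class $0$, and observed that for their $B$ it fails in positive class.

We allow the following operators $B$. Let $\mathcal P=P_{1,+}+G_1$ have order $m\ge1$ and class $\le m$. Let $B$ act as $\mathcal P$ on $\{u\in H^m(X,E)\mid Tu=0\}$, where $T=(T_0,\dots,T_{m-1})$. We write $\gamma_ju=D_n^ju|_{X'}$ and assume:

**(B1) Normality.** $T_j=\Pi_j\big(\gamma_j+\sum_{i<j}S_{ji}\gamma_i+T_j'\big)$. Here $\Pi_j$ is a classical ψdo projection of order $0$ in $E|_{X'}$, possibly zero, $S_{ji}$ is a classical ψdo of order $j-i$, and $T'_j$ is a trace operator of order $j$ and class $0$.

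**(B2) Ellipticity.** $P_1$ is elliptic. For $\xi'\ne0$, the principal boundary symbol operator of $\{\mathcal P,T\}$ maps $\mathcal S(\overline{\mathbb R}_+,E_{x'})$ bijectively onto $\mathcal S(\overline{\mathbb R}_+,E_{x'})\times\prod_j\operatorname{ran}\Pi_j^0(x',\xi')$, where $\Pi^0_j$ is the principal symbol of $\Pi_j$.

**(B3) Minimal growth.** For $\lambda\le0$, $(B-\lambda)^{-1}$ exists and has $L_2$-norm $O(\langle\lambda\rangle^{-1})$.

Any ray of minimal growth is reduced to (B3) by a rotation and the addition of a constant. The normal boundary conditions of [G96] take the form (B1), with morphisms $\Pi_j$, after multiplication by a right inverse of the top coefficient. Spectral boundary conditions are also included. We call $B$ *differential* if $\mathcal P$ and $T$ are differential and the $\Pi_j$ are morphisms.

By the transmission condition, $\partial_{x_n}^lp(x',0,\xi)$ is a polynomial in $\xi$ plus a term that is $O(\xi_n^{-1})$ for fixed $\xi'$. The *normal weight* $w=w(P)$ is the least integer $w\ge-1$ such that, for every $l$, this polynomial has degree $\le w+l$ in $\xi_n$. Degree $-1$ means that it vanishes. If $P$ has order $\nu$, then $w\le\max\{\nu,-1\}$.

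**Theorem 1.1.** *Let $B$ satisfy (B1)–(B3), and let $A=P_++G$ have order $\nu\in\mathbb Z$ and class $r\ge0$. Let $k\ge1$ satisfy $mk>n+\nu$ and $mk\ge r$, and put $l_0=\max\{0,w,r-1\}$. Then*

$$\begin{aligned}
&\text{(I)}&\operatorname{Tr}\big(A(B-\lambda)^{-k}\big)&\sim\sum_{j\ge0}c_j(-\lambda)^{\frac{n+\nu-j}m-k}+\sum_{l\ge-l_0}\big(c'_l\log(-\lambda)+c''_l\big)(-\lambda)^{-\frac lm-k},\\
&\text{(II)}&\operatorname{Tr}(Ae^{-tB})&\sim\sum_{j\ge0}\tilde c_jt^{\frac{j-n-\nu}m}+\sum_{l\ge-l_0}(-\tilde c'_l\log t+\tilde c''_l)\,t^{\frac lm},\\
&\text{(III)}&\Gamma(s)\operatorname{Tr}(AB^{-s})&\sim\sum_{j\ge0}\frac{\tilde c_j}{s+\frac{j-n-\nu}m}+\sum_{l\ge-l_0}\Big(\frac{\tilde c'_l}{(s+\frac lm)^2}+\frac{\tilde c''_l}{s+\frac lm}\Big).
\end{aligned}$$

*Expansion (I) holds for $\lambda\to\infty$, uniformly in closed subsectors of any open sector around $\mathbb R_-$ in which the estimate (B3) holds. Expansion (II) holds for $t\to0+$ if there is such a sector of opening $>\pi$. Statement (III) means that the left side is meromorphic on $\mathbb C$ with the indicated poles. Moreover,* $\operatorname{Res}_{s=0}\operatorname{Tr}(AB^{-s})=\tilde c'_0=c'_0$.

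**Theorem 1.2.** *Assume in addition that $r\le m$ and $\Pi_j=0$ for $j<r$ (no restriction if $r=0$), and that one of the following holds:*

* *(a) $w=-1$, as is the case when $P=0$ or $\nu<0$;*
* *(b) $w\le0$ and the $\Pi_j$ are morphisms;*
* *(c) $B$ is differential.*

*Then $c'_l=0$ for $l<0$, and (1.1) holds. If moreover $\nu<m$ and $r<m$, then (1.2) holds.*

**Corollary 1.3.** *Let $A$ have any order $\nu$ and class $r$, and let $q>\max\{\nu,r,0\}$ be an integer. Then (1.1) and (1.2) hold for the operator $B$ of order $2q$ defined by the form $\sum_{i\le q}\|\nabla^iu\|^2$ on $H^q(X,E)$.*

A boundary block in $A$ can be included as in [GSc01], by adjoining to $B$ an elliptic operator on $X'$. It is natural to hope that ellipticity and minimal growth alone imply Theorem 1.1. This is false.

**Theorem 1.4.** *On a compact cylinder there is a positive selfadjoint realization $B$ of $1-\Delta$, whose boundary condition differs from the Dirichlet condition by a regularizing trace operator of class $2$, such that $\operatorname{Tr}B^{-s}$ has no meromorphic continuation to $s=0$.*

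We also show that the restrictions on $w$ and on the class in Theorem 1.2 cannot be omitted. We do not determine which non-normal conditions admit expansions.

The closest earlier results after [GSc01] are the following.

* For more general differential $B$ and class $0$, Grubb [G05], [G08] established (I) with remainder $O(\lambda^{-k-\delta})$ for some $\delta>0$, together with (1.1). Thus (1.1) in case (c) with $r=0$ is essentially hers.
* Complete expansions for *differential* operators with pseudodifferential boundary conditions are in [GS95], [G99], [G01], and in Seiler's recent calculus [Se24]. These works do not treat compositions with general parameter-independent elements of the Boutet de Monvel calculus.
* For pseudodifferential $\mathcal P$, the calculus of [G96] yields finitely many terms, a limitation recalled in [Se24].

To our knowledge Theorem 1.1 is new even for $A=I$. It is also new for general $A$ when $B$ is a general differential system.

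We do not determine the symbol of the resolvent. Put $\mu=(-\lambda)^{1/m}$. As in [GSc01], the boundary contributions are turned into traces over $X'$. We then apply the resolvent to functions of tangential frequency $\xi'$ and expand in two ways. A wave packet expansion is accurate for $|\xi'|\ge\mu^\varepsilon$, for every $\varepsilon>0$. A boundary layer expansion is accurate for $|\xi'|\le\mu^\varepsilon$, for small $\varepsilon$. The overlap of these regions forces a complete expansion of the trace.

The boundary layer method is that of Vishik and Lyusternik [VL57]; for ψdo's see Eskin [E81]. The derivation of symbol conditions from resolvent estimates follows an idea of Agmon [A62]. The final integration is a variant of [GS95, Th. 2.1] and of the singular asymptotics lemma of Brüning and Seeley [BS85].

*Plan of the paper.* Section 2 gives the basic estimates and the reduction to the boundary. Sections 3 and 4 contain the two expansions, and Section 5 combines them. Section 6 proves Theorems 1.1 and 1.2 and Corollary 1.3, and Section 7 contains the counterexamples. The integration lemma is proved in the Appendix.

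## 2. The auxiliary problem and the reduction to the boundary

### 2.a Conventions

We fix a collar $X'\times[0,1)$ over which $E$ and the density are products, and use product charts there. The normal weight does not depend on the choice of such charts, since a change of chart affects only the tangential variables. The function $\chi\in C_0^\infty([0,1))$ equals $1$ on $[0,\frac12]$. Sobolev norms are written $\|\cdot\|_s$.

The calculus is used as presented in [G96], without parameter. For $s>r-\frac12$, an operator $P_++G$ of order $e$ and class $r$ maps $H^s(X)$ to $H^{s-e}(X)$, and a trace operator of order $e$ and class $r$ maps $H^s(X)$ to $H^{s-e-1/2}(X')$. A Poisson operator of order $e$ maps $H^s(X')$ to $H^{s-e+1/2}(X)$.

An s.g.o. of order $e$ and class $r$ can be written

$$G=\sum_{j<r}K_j\gamma_j+\sum_{l=0}^\infty K^{(l)}T^{(l)}.\tag{2.1}$$

The $K_j$ and $K^{(l)}$ are Poisson operators of orders $e-j$ and $e$. The $T^{(l)}$ are trace operators of order and class $0$. Both sequences decrease rapidly in all symbol seminorms.

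In a chart, (2.1) is the expansion of the symbol-kernel in Laguerre functions of $y_n$; see [G96, Sect. 2.2] and [GSc01, (3.11)]. Localization leaves an operator with smooth kernel. This is a rapidly convergent sum of rank one operators, each of which has the form $KT$.

### 2.b The inhomogeneous problem

For $\mu\ge0$, consider

$$(\mathcal P+\mu^m)u=f,\qquad T_ju=\phi_j,\quad\text{where }\phi_j=\Pi_j\phi_j.\tag{2.2}$$

Put

$$\|u\|_{m,\mu}=\|u\|_m+\langle\mu\rangle^m\|u\|_0,\qquad|\phi|_\mu=\sum_j\big(\|\phi_j\|_{m-j-\frac12}+\langle\mu\rangle^{m-j-\frac12}\|\phi_j\|_0\big).$$

**Lemma 2.1.** *For $f\in L_2$ and $\phi_j\in\Pi_jH^{m-j-1/2}$, problem (2.2) has a unique solution $u\in H^m$, and*

$$\|u\|_{m,\mu}\le C(\|f\|_0+|\phi|_\mu).\tag{2.3}$$

*For each $s\in\mathbb N$ there is a $C_s$ such that*

$$\|u\|_{s+m}\le C_s\langle\mu\rangle^{C_s}\Big(\|f\|_s+\sum_j\|\phi_j\|_{s+m-j-\frac12}\Big).\tag{2.4}$$

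*Proof.* For $\phi=0$, (2.3) follows from (B3) and the boundedness of $B^{-1}:L_2\to H^m$. It therefore suffices to find $v$ with $Tv=\phi$ and $\|v\|_{m,\mu}\le C|\phi|_\mu$.

Let $\Lambda=(1+\mu^2+\Delta')^{1/2}$, with $\Delta'\ge0$ a Laplacian on $X'$. Take $\eta\in C_0^\infty([0,\frac12))$ equal to $1$ near $0$. For $0<\delta\le1$ set

$$\mathcal K\phi=\sum_j\frac{(ix_n)^j}{j!}\,\eta(x_n\Lambda/\delta)\phi_j.$$

Then $\gamma_j\mathcal K\phi=\phi_j$, and the spectral theorem gives

$$\|\mathcal K\phi\|_{m,\mu}\le C_\delta|\phi|_\mu,\qquad\|\Lambda^m\mathcal K\phi\|_0\le C\delta^{1/2}|\phi|_\mu.$$

Locally, $T'_j$ is a ψdo in $x'$ of order $j+\frac12$ with symbol valued in $L_2(\mathbb R_+)^*$. Hence $|T'v|_\mu\le C\|\Lambda^mv\|_0$ for $v$ supported in the collar.

Let $\widetilde T$ be $T$ without the factors $\Pi_j$. Then $\widetilde T\mathcal K=\mathcal S+T'\mathcal K$, where $\mathcal S$ is triangular with diagonal $I$ and entries $S_{ji}$ below it. Both $\mathcal S$ and $\mathcal S^{-1}$ are uniformly bounded for $|\cdot|_\mu$. So for small fixed $\delta$, $\widetilde T\mathcal K$ has a uniformly bounded inverse, and we take $v=\mathcal K(\widetilde T\mathcal K)^{-1}\phi$.

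By (B2), $\{\mathcal P,T\}$ is injectively elliptic, so it has a left parametrix in the calculus [G90]. This gives elliptic regularity, with

$$\|u\|_{s+m}\le C\Big(\|\mathcal Pu\|_s+\sum_j\|T_ju\|_{s+m-j-\frac12}+\|u\|_m\Big).$$

Inserting $\mathcal Pu=f-\mu^mu$ gives (2.4) by induction on $s$. ∎

We write the solution as $u=R_\mu f+\sum_jK_{\mu,j}\phi_j$, where $K_{\mu,j}=K_{\mu,j}\Pi_j$. The index $\mu$ on $R_\mu$ is often omitted.

### 2.c The double

Apply (2.3) to $e^{itx\cdot\xi}\psi(x)$, with $\psi$ supported in the interior and $\mu=t\rho$. The contributions of $G_1$ and $T$ are $O(t^{-\infty})$. Letting $t\to\infty$ and shrinking the support of $\psi$, we find, by continuity up to the boundary, that the principal symbol $p_1^0$ satisfies

$$p_1^0(x,\xi)+\rho^m\ \text{ is invertible for }x\in X,\ \xi\ne0,\ \rho\ge0.\tag{2.5}$$

We may regard $P$ and $P_1$ as operators on the double $\widetilde X$ of $X$. The set of matrices without eigenvalues in $(-\infty,0]$ is preserved by convex combination with positive scalars. So, changing $P_1$ away from $X$, we can arrange (2.5) on all of $\widetilde X$.

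Then $P_1$ has finitely many eigenvalues in $(-\infty,0]$, and its resolvent is $O(\lambda^{-1})$ for $\lambda\to-\infty$ [S67]. We remove these eigenvalues by a finite rank smoothing perturbation, compensated in $G_1$. Put $Q=(P_1+\mu^m)^{-1}$.

The reflection $J$ identifies $L_2(\widetilde X)$ with $L_2(X,E\oplus E)$. Under this identification, $P_1$ becomes the realization of

$$\begin{pmatrix}P_{1,+}&G^+(P_1)\\G^-(P_1)&(JP_1J)_+\end{pmatrix}\quad\text{with}\quad\gamma_ju_1=(-1)^j\gamma_ju_2,\quad j<m.$$

Here $G^+(P_1)=r^+P_1e^-J$ and $G^-(P_1)=Jr^-P_1e^+$ are s.g.o.s of class $0$.

This realization satisfies (B3), and (B1) with morphisms $\Pi_j$. It also satisfies (B2). Indeed, subtracting a function with the prescribed jumps reduces its boundary symbol problem to the inversion of $p_1^0(x',0,\xi',D_n)$ on the whole line. Consequently, *everything proved below for $R$ also applies to $Q$.*

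Let $\iota$ be the inclusion of the first summand of $E\oplus E$, and $\pi_1,\pi_2$ the two projections.

### 2.d Decomposition of the trace

Let $H=G_1\pi_1-G^+(P_1)\pi_2$, an s.g.o. of order $m$ and class $\le m$. Since $(\mathcal P+\mu^m)\pi_1Q\iota=I+HQ\iota$, we have

$$\pi_1Q\iota=R+RHQ\iota+\sum_jK_{\mu,j}T_j\pi_1Q\iota.$$

Differentiate $k-1$ times in $\lambda=-\mu^m$, using $\partial_\lambda R=R^2$, $\partial_\lambda Q=Q^2$ and $\partial_\lambda K_{\mu,j}=RK_{\mu,j}$. Combined with $P_+\pi_1Q^k\iota=(PQ^k)_+-G^+(P)\pi_2Q^k\iota$, this gives

$$\begin{aligned}AR^k={}&(PQ^k)_++GR^k-G^+(P)\pi_2Q^k\iota-\sum_{i=1}^kP_+R^iHQ^{k+1-i}\iota\\&-\sum_{i=1}^k\sum_{j<m}P_+R^{i-1}K_{\mu,j}T_j\pi_1Q^{k+1-i}\iota.\end{aligned}\tag{2.6}$$

Every term maps $L_2$ into $H^{mk-\nu}$, and is therefore trace class.

Insert (2.1) for $G$, $G^+(P)$ and $H$. All terms but the first become sums of products $UV$, where $V:L_2(X)\to H^\sigma(X')$ and $U:H^\sigma(X')\to H^{mk-\nu}(X)$ are bounded, for a suitable $\sigma$. The sums converge in trace norm, and $\operatorname{Tr}UV=\operatorname{Tr}VU$.

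Thus $\operatorname{Tr}(AR^k)-\operatorname{Tr}(PQ^k)_+$ is a finite signed sum of traces of the following families on $X'$:

$$\begin{aligned}
S_1(\mu)&=\textstyle\sum_lT^{(l)}R^kK^{(l)}&&\text{(from }G),\\
S_2(\mu)&=\textstyle\sum_lT^{(l)}\pi_2Q^k\iota K^{(l)}&&\text{(from }G^+(P)),\\
S_3(\mu)&=\textstyle\sum_lT^{(l)}Q^{k+1-i}\iota P_+R^iK^{(l)}&&\text{(from }H),\\
S_4(\mu)&=T_j\pi_1Q^{k+1-i}\iota P_+R^{i-1}K_{\mu,j}.
\end{aligned}\tag{2.7}$$

Here a sum over $l$ may also stand for a single term with $T^{(l)}=\gamma_j$ and $K^{(l)}=K_j$. Counting $R$ and $Q$ with order $-m$, and $K_{\mu,j}$ with order $-j$, each family has total order $\nu-mk$.

## 3. Calculations at high tangential frequency

In this section $\xi'=t\omega$ and $\mu=t\rho$, where $t\ge1$, $|\omega|=1$ and $\rho\ge0$. Fix a boundary chart and a compact set in it.

An *amplitude* is a function $a(x',\tau;\omega,\rho)$ that is smooth in $x'$ with support in this set, Schwartz in $\tau\ge0$, and depends continuously on $(\omega,\rho)$. Put

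$$[a]=e^{it\omega\cdot x'}\chi(x_n)\,a(x',tx_n),\qquad|a|_{s,N}=\sum_{|\alpha|\le N}\sup_{x'}\|\langle\tau\rangle^N\partial_{x'}^\alpha a\|_{H^s(\mathbb R_+)}.$$

A family $u(t,\omega,\rho)\in C^\infty(X,E)$ belongs to $\mathcal W^d$ if there are amplitudes $a_i$ and numbers $C_s$ such that

$$|a_i|_{s,N}=O(\langle\rho\rangle^{C_s}),\qquad\Big\|u-\sum_{i<J}t^{d-i}[a_i]\Big\|_s=O(t^{-M}\langle\rho\rangle^{C_s})\tag{3.1}$$

for all $i,s,N,M$, and all $J\ge J(s,M)$. It is essential that $C_s$ does not depend on $i,N,M,J$. The class $\mathcal W^d(X')$ is defined in the same way, with $\tau$ and $x_n$ omitted.

**Lemma 3.1.** *Let $\mathcal A$ be any entry of an operator in the calculus, of order $e$ and class $r$, and put $\sigma=\max\{e,r,0\}$. There are operators $\mathcal A_i$, independent of $t$ and $\rho$, such that*

$$|\mathcal A_ia|_{s,N}\le C|a|_{s+\sigma,N'},\qquad\Big\|\mathcal A[a]-\sum_{i<J}t^{e-i}[\mathcal A_ia]\Big\|_s\le Ct^{-M}|a|_{s+\sigma,N'}$$

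*for large $J$ and suitable $N'$. Here $\mathcal A_0$ is the principal boundary symbol operator at $(x',\omega)$. Each $\mathcal A_i$ is a finite sum of boundary symbol operators of order $\le e$ and class $\le r$, composed with powers of $\tau$ and $D_{x'}$. In particular, $\mathcal A$ maps $\mathcal W^d$ to $\mathcal W^{d+e}$.*

*Proof.* The errors due to localization and to $\chi$ are $O(t^{-M})|a|_{s+\sigma,N'}$, by integration by parts in $x'$ and the decay in $\tau$. So we work on the half-space.

If $\mathcal A=P_+$, take the symbol in $(x',y_n)$-form and write

$$p(x',y_n,\xi)=\sum_{l<J}p_l(x',\xi)y_n^l+\tilde p(x',y_n,\xi)y_n^J.\tag{3.2}$$

Since $x_n^l[a]=t^{-l}[\tau^la]$, the last term contributes $O(t^{s+\sigma-J})|a|_{s+\sigma,N'}$ in $H^s$. It remains to treat symbols independent of the normal variable.

In all cases, then, $\mathcal A$ is a ψdo in $x'$ whose symbol is a boundary symbol operator $\mathbf a\sim\sum\mathbf a_{e-i}$. The symbol estimates of the calculus give

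$$\Big\|\partial_{x'}^\beta\partial_{\xi'}^\alpha\Big(\mathbf a-\sum_{i<I}\mathbf a_{e-i}\Big)\Big\|_{H^{s+\sigma}(\mathbb R_+)\to H^s(\mathbb R_+)}\le C\langle\xi'\rangle^{c_s-I-|\alpha|},$$

with $c_s$ independent of $\alpha,\beta,I$. For boundary entries, the half-line spaces are replaced by fibers. With $\hat a$ denoting the Fourier transform in $x'$,

$$\mathcal A\big(e^{it\omega\cdot x'}a(x',t\,\cdot)\big)=e^{it\omega\cdot x'}(2\pi)^{1-n}\int e^{ix'\cdot\eta}\,\mathbf a(x',t\omega+\eta)\,\hat a(\eta,t\,\cdot)\,d\eta.$$

Expand $\mathbf a$ in homogeneous terms and apply Taylor's formula in $\eta$. By homogeneity, the resulting terms have the amplitudes

$$t^{e-i-|\alpha|}\tfrac1{\alpha!}\partial^\alpha_{\xi'}\mathbf a_{e-i}(x',\omega)D^\alpha_{x'}a.$$

The remainders are estimated by the symbol bound, Peetre's inequality and the rapid decrease of $\hat a$ in $\eta$. Only $s+\sigma$ derivatives in $\tau$ enter, however large $J$ is.

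The weighted bounds for $\mathcal A_i$ hold because commutators with $\tau$ raise neither order nor class. Finally, $\mathcal A$ acts on the remainders in (3.1) by Sobolev continuity. ∎

Let $\{\mathbf p,\mathbf t\}$ be the principal boundary symbol operator of $\{\mathcal P,T\}$ at $(x',\omega)$.

**Lemma 3.2.** *For all $\rho\ge0$, $\{\mathbf p+\rho^m,\mathbf t\}$ is bijective from $H^m(\mathbb R_+)$ to $L_2(\mathbb R_+)\times\prod\operatorname{ran}\Pi_j^0$, and*

$$\|v\|_m+\rho^m\|v\|_0\le C\Big(\|(\mathbf p+\rho^m)v\|_0+\sum_j\langle\rho\rangle^{m-j-\frac12}|\mathbf t_jv|\Big).\tag{3.3}$$

*Proof.* Apply (2.3) to $[\psi(x')v(\tau)]$, divide by $t^{m-1/2}$, and let $t\to\infty$, using Lemma 3.1. Shrinking the support of $\psi$ gives (3.3). Bijectivity holds for $\rho=0$ by (B2), hence for all $\rho$ by the method of continuity. ∎

By (2.5), the operator in Lemma 3.2 is an invertible elliptic element of the boundary symbol calculus for each $\rho$. Its inverse therefore preserves Schwartz functions and depends smoothly on the parameters.

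**Proposition 3.3.** *If $f\in\mathcal W^{d+m}$ and $\phi_j=\Pi_j\phi_j\in\mathcal W^{d+j}(X')$, then the solution of (2.2) belongs to $\mathcal W^d$.*

*Proof.* Let $f_i$ and $\phi_{j,i}$ be the amplitudes of the data. Let $\mathcal P_i$ and $T_{j,i}$ be the operators given by Lemma 3.1. We solve successively

$$(\mathbf p+\rho^m)a_i=f_i-\sum_{i'<i}\mathcal P_{i-i'}a_{i'},\qquad\mathbf t_ja_i=\phi_{j,i}-\sum_{i'<i}T_{j,i-i'}a_{i'}.\tag{3.4}$$

The last right-hand side is the leading amplitude of $\phi_j-T_j\sum_{i'<i}t^{d-i'}[a_{i'}]$. This family is fixed by $\Pi_j$, so the amplitude lies in $\operatorname{ran}\Pi^0_j$. Lemma 3.2 therefore applies.

We must show that the growth in $\rho$ does not increase with $i$. Give solutions the norms $|a|_{m,N}+\rho^m|a|_{0,N}$, and data the norms

$$|f|_{0,N}+\sum_j\langle\rho\rangle^{m-j-1/2}|\phi_j|_N.$$

A boundary symbol operator of order and class $\le m$ is bounded from $H^m$ to $L_2$. By the trace inequality, any trace symbol $\mathbf t'$ of class $\le j+1$ satisfies

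$$\langle\rho\rangle^{m-j-\frac12}|\mathbf t'v|\le C(\|v\|_m+\rho^m\|v\|_0).$$

Hence $\{\mathcal P_i,T_{j,i}\}$ is bounded from the solution norms to the data norms, uniformly in $\rho$, with a change of $N$.

The inverse of $\{\mathbf p+\rho^m,\mathbf t\}$ is uniformly bounded in the opposite direction. To see this, apply (3.3) to $\tau^N\partial^\alpha_{x'}a$. The commutator terms involve $\rho$-independent operators of the two kinds just described, applied to $\tau^{N'}\partial_{x'}^{\alpha'}a$ with $N'+|\alpha'|<N+|\alpha|$. So induction on $N+|\alpha|$ gives the bound.

It follows from (3.4) that $|a_i|_{m,N}=O(\langle\rho\rangle^{C})$, with one $C$ for all $i$ and $N$.

For higher normal derivatives, use the inverse at $\rho=0$:

$$|a_i|_{s+m,N}\le C\big(|\mathbf pa_i|_{s,N}+|\mathbf ta_i|_N\big).$$

Suppose that all $|a_i|_{s,N}$ are $O(\langle\rho\rangle^{C_s})$. Then (3.4) and induction on $i$ bound all $|a_i|_{s+m,N}$, with exponent the maximum of $C_s+m$ and the exponents of the data. This proves the first part of (3.1).

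By Lemma 3.1, for large $J$ the sum $\sum_{i<J}t^{d-i}[a_i]$ solves (2.2) up to errors $O(t^{-M}\langle\rho\rangle^{C})$ in any given Sobolev norm, with $C$ independent of $M$ and $J$. Since $\langle\mu\rangle\le t\langle\rho\rangle$, the second part of (3.1) follows from (2.4). ∎

Thus $R$ and $Q$ lower the degree $d$ by $m$, and $K_{\mu,j}$ lowers it by $j$. In Lemma 3.1 the exponents depend only on the order and class of $\mathcal A$, and each constant depends on finitely many symbol seminorms. The estimates can therefore be summed over $l$ in (2.7). We conclude that

$$\text{each family (2.7) maps }\mathcal W^0(X')\text{ into }\mathcal W^{\nu-mk}(X').\tag{3.5}$$

## 4. Calculations in the boundary layer

We now keep the data fixed and let $\mu\to\infty$. Let $\mathcal L$ be the space of smooth sections $v(x',\tau)$ over $X'\times\overline{\mathbb R}_+$ that are Schwartz in $\tau$. Put

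$$v^\mu(x)=\chi(x_n)v(x',\mu x_n),\qquad\gamma_jv=D_\tau^jv|_{\tau=0}.$$

For integers $a,b$, let $\mathcal V^{a,b}$ consist of the families with an expansion

$$u(\mu)\sim\sum_{l\ge0}\mu^{a-l}u_l+\sum_{l\ge0}\mu^{b-l}v_l^\mu,\qquad u_l\in C^\infty(X,E),\quad v_l\in\mathcal L.$$

This means that, for any $s$ and $M$, the remainder after sufficiently many terms is $O(\mu^{-M})$ in $H^s$. We call the two sums the outer part and the layer part, and write $b=-\infty$ if the latter is absent. Similarly, $\mathcal V^a(X')$ consists of the families $\phi(\mu)\sim\sum\mu^{a-l}\phi_l$ in $C^\infty(X')$.

### 4.a Operators without parameter

Put $\mathfrak a(x')=p_1^0(x',0,0,1)$. The transmission condition gives $p^0_1(x',0,0,\xi_n)=\mathfrak a(x')\xi_n^m$ for all real $\xi_n\neq0$.

**Lemma 4.1.** *Let $v\in\mathcal L$.*

*(i) We have $\gamma_jv^\mu=\mu^j\gamma_jv$. A trace operator of class $0$ maps $v^\mu$ into $\mathcal V^{-1}(X')$. An s.g.o. of class $0$ maps it into $\mathcal V^{-1,-\infty}$.*

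*(ii) We have $P_+v^\mu\in\mathcal V^{-1,w}$. If $w\ge0$, the layer profile at $\mu^w$ is obtained from $v$ by a differential operator in $(x',\tau)$. For $P=P_1$, it is $\mathfrak aD_\tau^mv$.*

*Proof.* We work locally, with $\hat v$ the Fourier transform in $x'$. Derivatives of symbol-kernels grow at most polynomially in $\xi'$, whereas $\hat v$ decreases rapidly. So it suffices to expand for fixed $\xi'$, with polynomial bounds.

(i) If $\tilde g$ is the symbol-kernel, the normal integral is

$$\mu^{-1}\int_0^\infty\tilde g(x',x_n,y/\mu,\xi')\,\hat v(\xi',y)\,dy.$$

Taylor's formula in $y/\mu$ gives the assertion. Trace operators are treated in the same way.

(ii) Use (3.2). The passage to $y_n$-form involves only powers of $\partial_{x_n}\partial_{\xi_n}$, so it preserves the condition defining $w$. As $x_n^lv^\mu=\mu^{-l}(\tau^lv)^\mu$, the last term in (3.2) is $O(\mu^{-M})$ in $H^s$ for large $J$. Write

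$$p_l=\sum_{0\le j\le w+l}s_{lj}(x',\xi')\xi_n^j+h_l,$$

with $s_{lj}$ polynomial in $\xi'$ and $h_l=O(\xi_n^{-1})$. The polynomial part yields the layer terms

$$\mu^{j-l}\big(s_{lj}(x',D')D_\tau^j\tau^lv\big)^\mu.$$

By the transmission property, $\mathcal F^{-1}_{\xi_n\to z}h_l$ is Schwartz on each closed half-line. Write it as $k_1+k_2$, where $k_1\in\mathcal S(\mathbb R)$, and $k_2$ vanishes for $z>0$ and is Schwartz for $z\le0$. Suppressing $x'$ and $\xi'$, and writing $v$ for $\tau^lv$, the action on the layer is

$$\mu^{-1}\int_0^\infty k_1(x_n-y/\mu)\hat v(y)\,dy+\mu^{-1}\int_0^\infty k_2(-y/\mu)\hat v(\mu x_n+y)\,dy.$$

Taylor's formula in $y/\mu$ expands the first integral in outer terms and the second in layer terms, both starting at $\mu^{-1}$. The remainders after $J$ terms are $O(\mu^{s-J-1})$ in $H^s$. ∎

The operators of the calculus preserve smoothness and act on remainders by Sobolev continuity. Hence, for $T'$ a trace operator of class $r$,

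$$P_+:\mathcal V^{a,b}\to\mathcal V^{\max\{a,b-1\},\,b+w},\qquad T':\mathcal V^{a,b}\to\mathcal V^{\max\{a,\,b+r-1\}}(X').\tag{4.1}$$

Moreover, for $v\in\mathcal L$,

$$\begin{aligned}(\mathcal P+\mu^m)v^\mu-\mu^m\big((\mathfrak aD_\tau^m+1)v\big)^\mu&\in\mathcal V^{m-1,m-1},\\T_jv^\mu-\mu^j\Pi_j\gamma_jv&\in\mathcal V^{j-1}(X').\end{aligned}\tag{4.2}$$

### 4.b The limit problem

**Lemma 4.2.** *For $g\in\mathcal L$ and $\phi_j\in\Pi_jC^\infty(X')$, the problem*

$$(\mathfrak aD^m_\tau+1)v=g,\qquad\Pi_j\gamma_jv=\phi_j\quad(j<m)\tag{4.3}$$

*has a unique solution $v\in\mathcal L$.*

*Proof.* By (2.5), $\mathfrak a\xi_n^m+1$ is invertible for real $\xi_n$. Extension to $\mathbb R$ and Fourier transformation therefore reduce the problem to $g=0$. The decaying solutions of the homogeneous equation form a smooth vector bundle $\mathcal N$ over $X'$. Let $Zv=(\Pi_j\gamma_jv)_{j<m}$, a ψdo of order $0$ on sections of $\mathcal N$.

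*Injectivity.* For $v\in C^\infty(X',\mathcal N)$, apply (2.3) to $v^\mu$, divide by $\mu^{m-1/2}$, and use (4.2). In the limit we get $\|v\|_0\le C\|Zv\|_0$. So $Z$ is injective and has injective principal symbol. In particular, an $L_2$ section $v$ is smooth whenever $Zv$ is.

*Surjectivity.* Let $u_\mu$ solve (2.2) with data $0$ and $\mu^j\phi_j$. By (2.3), $\|u_\mu\|_{m,\mu}=O(\mu^{m-1/2})$. Consequently $\|u_\mu\|_0=O(\mu^{-1/2})$, and

$$v_\mu(x',\tau)=(\chi u_\mu)(x',\tau/\mu)$$

is bounded in $H^m(\mathbb R_+;L_2(X'))$. Let $v$ be a weak limit along a sequence $\mu\to\infty$. We have

$$\phi_j=\Pi_j\Big(\gamma_jv_\mu+\sum_{i<j}\mu^{i-j}S_{ji}\gamma_iv_\mu+\mu^{-j}T_j'u_\mu\Big).$$

The last two terms tend to $0$ as distributions, so $\Pi_j\gamma_jv=\phi_j$.

To find the equation for $v$, take $\psi\in C_0^\infty(X'\times\mathbb R_+)$. Write $G_1=G_1'+\sum_{j<m}K_j\gamma_j$, with $G'_1$ of class $0$. Then

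$$0=\mu^{1-m}\big(u_\mu,((P_1^*)_++G_1'^*+\mu^m)\psi^\mu\big)+\mu^{1-m}\sum_j(\gamma_ju_\mu,K_j^*\psi^\mu).$$

By Lemma 4.1, the first term is $(v_\mu,(\mathfrak a^*D_\tau^m+1)\psi)+O(\mu^{-1/2})$. Since $K_j^*$ has class $0$ and $\|\gamma_ju_\mu\|_0=O(\mu^j)$, the second term is $O(\mu^{-1})$.

Thus $(\mathfrak aD_\tau^m+1)v=0$. So $v$ is an $L_2$ section of $\mathcal N$ with $Zv=\phi$, and hence it is smooth. ∎

### 4.c The resolvent

**Proposition 4.3.** *Let $b\in\{a,a+1\}$, $f\in\mathcal V^{a,b}$ and $\phi_j=\Pi_j\phi_j\in\mathcal V^{b-m+j}(X')$. Then the solution of (2.2) lies in $\mathcal V^{a-m,b-m}$. If $b=a+1$, its leading layer profile solves (4.3), with the leading terms of $f$ and $\phi$ as data.*

*Proof.* Suppose $b=a+1$. Solve (4.3) with the leading terms as data, and subtract $\mu^{b-m}v^\mu$ from $u$. By (4.2), the new data satisfy the hypothesis for the pair $(a,a)$.

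Suppose $b=a$, and let $\mu^af_0$ be the leading outer term of $f$. Subtract $\mu^{a-m}f_0$ from $u$. The new data satisfy the hypothesis for the pair $(a-1,a)$.

In both steps the boundary data remain in the range of $\Pi_j$. Alternating the steps makes the data $O(\mu^{-M})$ in any given Sobolev norm. The remainder is then controlled by (2.4). ∎

In particular, for $b\in\{a,a+1\}$,

$$R:\mathcal V^{a,b}\to\mathcal V^{a-m,b-m},\qquad K_{\mu,j}:C^\infty(X')\to\mathcal V^{-j-1,-j}.\tag{4.4}$$

**Corollary 4.4.** *For $f\in C^\infty(X,E)$, we have $R^kf-\mu^{-mk}f\in\mathcal V^{-mk-1,-mk}$. If $1\le r\le m$ and $\Pi_j=0$ for $j<r$, this difference lies in $\mathcal V^{-mk-r,-mk-r}$.*

*Proof.* The function $Rf-\mu^{-m}f$ solves (2.2) with data $-\mu^{-m}\mathcal Pf$ and $-\mu^{-m}Tf$. Apply Proposition 4.3 with $(a,b)=(-1,0)$, respectively $(a,b)=(-r,-r)$. For general $k$, use (4.4) and

$$R^k-\mu^{-mk}=\sum_{i<k}\mu^{-m(k-1-i)}R^i(R-\mu^{-m}).\qquad∎$$

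## 5. Trace calculations on the boundary

**Lemma 5.1.** *Each family $S(\mu)$ in (2.7) has an expansion*

$$S(\mu)\phi\sim\sum_{p\ge0}\mu^{b-p}S^p\phi,\qquad\phi\in C^\infty(X').$$

*For each $L$, the $L_2$-norm of the remainder after $L$ terms is at most $C\mu^{b-L}\|\phi\|_{N}$, with $N$ depending on $L$. One can take*

| family | $S_1$ | $S_2$ | $S_3$ | $S_4$ |
|---|---|---|---|---|
| $b+mk$ | $\max\{0,r-1\}$ | $-1$ | $\max\{w,0\}-1$ | $w$ |

*Moreover:*

*(i) If $r\le m$ and $\Pi_j=0$ for $j<r$, then $S_1$ has $b=-mk$ and $S_1^0=\sum_lT^{(l)}K^{(l)}$.*

*(ii) If $w=0$ and the $\Pi_j$ are morphisms, then $S_4^0$ is a differential operator.*

*Proof.* Consider first a single term of a sum over $l$. Note that $K^{(l)}\phi$ is smooth and independent of $\mu$.

For $S_1$, the value of $b$ follows from (4.4) and (4.1), and (i) follows from Corollary 4.4.

For $S_2$, Corollary 4.4 for $Q$ and the identity $\pi_2\iota=0$ give $\pi_2Q^k\iota K^{(l)}\phi\in\mathcal V^{-mk-1,-mk}$. The trace operator has class $0$, so $b=-mk-1$.

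For $S_3$, the function $Q^{k+1-i}\iota P_+R^iK^{(l)}\phi$ lies in $\mathcal V^{c,c}$ with $c=-m(k+1)+\max\{w,0\}$. The trace operator has class $\le m$, so $b=c+m-1$.

For $S_4$, we have $R^{i-1}K_{\mu,j}\phi\in\mathcal V^{c-1,c}$ with $c=-j-m(i-1)$. The operator $P_+$ maps this space into $\mathcal V^{c+w-1,c+w}$ if $w\ge0$, and into $\mathcal V^{c+w,c+w}$ if $w=-1$. Applying $Q^{k+1-i}$ and $T_j$ gives $b=-mk+w$.

In case (ii), every step in the computation of the leading profile of $S_4\phi$ is of one of three kinds. It solves a problem (4.3), or applies the differential operator of Lemma 4.1(ii), or applies $\Pi_j\gamma_j$. When the $\Pi_j$ are morphisms, (4.3) is solved separately at each $x'$, with smooth dependence on $x'$. So $S^0_4$ is differential.

Finally, for fixed $\mu$, each term depends continuously and trilinearly on $(T^{(l)},K^{(l)},\phi)$, and these variables range over Fréchet spaces. By the Banach–Steinhaus theorem, the expansion coefficients are continuous, and the remainders multiplied by $\mu^{L-b}$ are equicontinuous for $\mu\ge1$. This gives the remainder estimate and permits summation over $l$. ∎

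**Proposition 5.2.** *For each family in (2.7),*

$$\operatorname{Tr}S(\mu)\sim\sum_{j\ge0}a_j\mu^{n-1+\nu-mk-j}+\sum_{p\ge0}(a'_p\log\mu+a''_p)\mu^{b-p}.$$

*If $S^p$ is a classical ψdo, then $a'_p=\operatorname{res}_{X'}S^p$.*

*Proof.* Take a finite partition of unity $\sum\psi^2=1$ on $X'$, with real $\psi$ supported in trivializing charts. In each chart put

$$f_\psi(\xi',\mu)=\int e^{-ix'\cdot\xi'}\operatorname{tr}\big[\psi\,S(\mu)(\psi e^{ix'\cdot\xi'}I)\big]\,dx',$$

where $S(\mu)$ is applied to each column.

Since $S(\mu)$ is trace class on some $H^\sigma(X')$, it can be written $\sum\phi_i\otimes\phi_i'$, with $\sum\|\phi_i\|_\sigma\|\phi'_i\|_{-\sigma}<\infty$. The Cauchy–Schwarz inequality and Parseval's formula show that $f_\psi$ is integrable in $\xi'$, and that

$$\operatorname{Tr}S(\mu)=\sum_\psi(2\pi)^{1-n}\int f_\psi(\xi',\mu)\,d\xi'.$$

By Lemma 5.1, the region $|\xi'|\le1$ contributes an expansion in the powers $\mu^{b-p}$. The rest is $\int_1^\infty h(t,\mu)\,dt$, where

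$$h(t,\mu)=(2\pi)^{1-n}t^{n-2}\sum_\psi\int_{|\omega|=1}f_\psi(t\omega,\mu)\,d\omega.$$

By (3.5), $h$ satisfies hypothesis (H) of Lemma A.1 in the Appendix, with $d=n-2+\nu-mk$. By Lemma 5.1 it satisfies (L), since $\|\psi e^{it\omega\cdot x'}\|_N=O(t^N)$.

Lemma A.1 gives the expansion. It identifies $a'_p$ with the coefficient of $t^{-1}$ in the function formed from $S^p$ in the same way as $h$ is formed from $S(\mu)$. For a classical ψdo, that coefficient is

$$\sum_\psi\operatorname{res}_{X'}(\psi S^p\psi)=\operatorname{res}_{X'}S^p.\qquad∎$$

## 6. Synthesis

For the first term in (2.6) we use the theorem of Grubb and Seeley [GS95, Th. 2.1 and 2.7] on the closed manifold $\widetilde X$. It gives a uniform expansion of the kernel of $PQ^k$ on the diagonal. Integration over $X$ yields

$$\operatorname{Tr}(PQ^k)_+\sim\sum_{j\ge0}b_j\mu^{n+\nu-mk-j}+\sum_{l\ge0}(b'_l\log\mu+b''_l)\mu^{-mk-ml},\tag{6.1}$$

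where $b'_0=(2\pi)^{-n}\int_{S^*X}\operatorname{tr}p_{-n}\,d\sigma$. Compare [GSc01, (6.5)–(6.8)].

*Proof of Theorem 1.1.* On the ray $\lambda=-\mu^m$, (I) follows from (2.6), (6.1), Lemma 5.1 and Proposition 5.2.

Suppose (B3) holds for $|\arg(-\lambda)|\le\theta$. The trace is holomorphic and bounded in this sector, since

$$A(B-\lambda)^{-k}=AB^{-k}\big(B(B-\lambda)^{-1}\big)^k.$$

The remainders in (I) are therefore bounded there for $|\lambda|\ge1$. A remainder that is $O(|\lambda|^{-N})$ on $\mathbb R_-$ is, by the Phragmén–Lindelöf theorem,

$$O\big(|\lambda|^{-N(1-|\arg(-\lambda)|/\theta)}\big)$$

in the sector. As $N$ is arbitrary, (I) holds uniformly in smaller sectors.

Let $k_0$ be the least admissible $k$. For $k_0<\operatorname{Re}s<k$, we have

$$\frac{\Gamma(s)\Gamma(k-s)}{\Gamma(k)}\operatorname{Tr}(AB^{-s})=\int_0^\infty z^{k-s-1}\operatorname{Tr}\big(A(B+z)^{-k}\big)\,dz.\tag{6.2}$$

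Inserting (I) for $z\ge1$ gives (III), with $\tilde c'_0=c'_0$. Statement (II) follows from (I) by termwise insertion in the Cauchy integral for $e^{-tB}$, as in [GS96]. ∎

*Proof of Theorem 1.2.* Assume (a) or (b). By Lemma 5.1, the logarithmic terms from $S_2$ and $S_3$ occur at powers below $\mu^{-mk}$. The same holds for $S_4$ in case (a). In case (b) with $w=0$, the coefficient of $\mu^{-mk}\log\mu$ from $S_4$ is the residue of a differential operator, which is zero.

The families $S_1$ start at $\mu^{-mk}$. By Lemma 5.1(i) and the trace property of $\operatorname{res}$, their total coefficient of $\mu^{-mk}\log\mu$ is

$$\sum\operatorname{res}_{X'}(T^{(l)}K^{(l)})=\sum\operatorname{res}(K^{(l)}T^{(l)})=\operatorname{res}G,$$

where the sums run over all terms of (2.1). Add $b'_0$ from (6.1), and use $\log\mu=\frac1m\log(-\lambda)$. We obtain $mc'_0=\operatorname{res}A$, and $c'_l=0$ for $l<0$.

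In case (c), write $P=D+P'$ with $D$ differential and $w(P')=-1$. This is done by subtracting locally the polynomial parts of the terms of order $\le\nu$ in the Taylor expansion in $x_n$. Case (a) applies to $P'_++G$.

By (2.5) and Lemmas 3.2 and 4.2, $B$ is parameter-elliptic in the classical sense, including at $\xi'=0$. For such differential problems, $\operatorname{Tr}(DR^k)$ has an expansion in pure powers ([S69], [G96, Sect. 3.3]; see also [GSc01, (3.6)]). Since $\operatorname{res}D=0$, (1.1) follows.

It remains to prove (1.2). If $\nu,r<m$, then $A$ is bounded from $H^{m-1}$ to $L_2$, so $\|AR_\mu\|=O(\langle\mu\rangle^{-1})$. For some $c>0$ and all $|u|\le c\langle\mu\rangle$,

$$(B+uA+\mu^m)^{-1}=R_\mu(1+uAR_\mu)^{-1}$$

is uniformly bounded from $L_2$ to $H^m$. In particular, $B+uA$ satisfies (B1)–(B3) for small $u$.

Take $mk>n$. Then $F(u,\mu)=\operatorname{Tr}(B+uA+\mu^m)^{-k}$ is holomorphic in $u$ and uniformly bounded on these discs. Cauchy's estimates give, for $|u|\le c/2$,

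$$F(u,\mu)=\sum_{p<N}u^pF_p(\mu)+O(\mu^{-N}),\qquad F_1=-k\operatorname{Tr}(AR^{k+1}).$$

Choose $N>m(k+1)$. Apply Theorem 1.1, with the identity as left factor, at $N$ distinct values of $u$, and solve for the $F_p$. Each $F_p$ then has an expansion modulo $O(\mu^{-N})$.

Hence the coefficient $C(u)$ of $(-\lambda)^{-k-1}\log(-\lambda)$ in $F$ is a polynomial in $u$, with

$$C'(0)=-k\operatorname{Res}_{s=0}\operatorname{Tr}(AB^{-s}).$$

By (6.2), $\operatorname{Res}_{s=-1}\operatorname{Tr}(B+uA)^{-s}=-C(u)/k$. So (1.2) follows from (1.1). ∎

*Proof of Corollary 1.3.* The form is coercive, so $B\ge1$ is a selfadjoint elliptic differential realization. Its natural boundary conditions are normal, of orders $q,\dots,2q-1$. Thus $\Pi_j=0$ for $j<q$, and Theorem 1.2(c) applies. ∎

## 7. Counterexamples

Let $X=(\mathbb R/2\pi\mathbb Z)\times[0,1]$ and $\mathcal P=1-\Delta$, with the Dirichlet condition at $x_2=1$. For the Fourier mode $e^{iqx_1}$, put $\kappa=(1+q^2+\mu^2)^{1/2}$.

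A translation invariant condition at $x_2=0$ is described by the coefficient $\beta$ for which $e^{\kappa x_2}+\beta e^{-\kappa x_2}$ satisfies it. The Dirichlet and Neumann conditions have $\beta=-1$ and $\beta=1$; we mark the corresponding operators by $D$ and $N$. For $|\beta|,|\beta'|\le1$, the difference of two resolvents in this mode has the kernel

$$\frac{\beta-\beta'}{2\kappa}\,e^{-\kappa(x_2+y_2)},\tag{7.1}$$

up to errors that are exponentially small in $\kappa$.

*Proof of Theorem 1.4.* At $x_2=0$ impose $u=\Phi\,\partial_2u$, where $\Phi$ is the smoothing Fourier multiplier $e^{-q^2}$. This problem is elliptic, and has index $0$ like the Dirichlet problem. By Green's formula, its realization $B$ is symmetric and $\ge1$. Hence it is selfadjoint.

Here $\beta+1=2e^{-q^2}\kappa/(1+e^{-q^2}\kappa)$. So $R-R_D$ is trace class, and

$$\operatorname{Tr}(R-R_D)=\sum_{q\in\mathbb Z}\frac1{2\kappa^2}\,\frac{e^{-q^2}\kappa}{1+e^{-q^2}\kappa}+O(\mu^{-\infty}).$$

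The terms with $|q|\le\sqrt{\log\mu}-1$ equal $\frac12\mu^{-2}(1+o(1))$, uniformly. The remaining terms have sum $O(\mu^{-2})$. Hence

$$\operatorname{Tr}(R-R_D)=\mu^{-2}\sqrt{\log\mu}\,\big(1+o(1)\big).$$

Since $R-R_D\ge0$, this is also its trace norm. The integral representation underlying (6.2) now shows that $\operatorname{Tr}(B^{-s}-B_D^{-s})$ is holomorphic for $\operatorname{Re}s>0$. For $0<s<1$,

$$\Gamma(s)\Gamma(1-s)\operatorname{Tr}(B^{-s}-B_D^{-s})=\int_0^\infty z^{-s}\operatorname{Tr}\big((B+z)^{-1}-(B_D+z)^{-1}\big)\,dz.$$

It follows that

$$\operatorname{Tr}(B^{-s}-B_D^{-s})=\sqrt{\pi/8}\;s^{-1/2}\big(1+o(1)\big)\qquad\text{for }s\to0+.$$

As $\operatorname{Tr}B_D^{-s}$ is meromorphic, $\operatorname{Tr}B^{-s}$ is not meromorphic at $0$. By (6.2), expansion (I) fails as well. ∎

**Example 7.1.** The bounds on $w$ in Theorem 1.2(a) and (b) cannot be raised. In both cases below, $B$ is positive and satisfies (B1)–(B3), and $A$ is differential, so that $\operatorname{res}A=0$.

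First let $E=\mathbb C^2$. Let $\Pi$ be the multiplier given by orthogonal projection onto the line through $(1,\langle q\rangle^{-1})$. Impose $\Pi\gamma_0u=0$ and $(1-\Pi)\gamma_1u=0$ at $x_2=0$. Take $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which has $w=0$. By (7.1),

$$\operatorname{Tr}A(R-R_N)=-\sum_q\frac{\operatorname{tr}(A\Pi(q))}{2\kappa^2}+O(\mu^{-\infty})=-2\mu^{-2}\log\mu\,\big(1+o(1)\big).$$

Next let $E=\mathbb C$, and impose $\partial_2u=\langle D_1\rangle^{-1}u$ at $x_2=0$. Here the $\Pi_j$ are morphisms. Take $A=\partial_2$, which has $w=1$. Then

$$\operatorname{Tr}A(R-R_N)=\sum_q\frac{\langle q\rangle^{-1}}{2\kappa(\kappa+\langle q\rangle^{-1})}+O(\mu^{-\infty})=\mu^{-2}\log\mu\,\big(1+o(1)\big).$$

By Theorem 1.2(c), $c'_0=0$ for $B_N$. Integrating the difference of the expansions (I) for $B$ and $B_N$ a total of $k-1$ times, we see that $c'_0\ne0$ for $B$ in both cases. Thus (1.1) fails.

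**Remark 7.2.** The observation in [GSc01, Remark 1.2] extends to every $B$ satisfying (B1)–(B3). Suppose $\Pi^0_j\not\equiv0$ for some $j<r$. Choose a Poisson operator $K$ such that $T_jK$ has principal symbol $|\xi'|^{1-n}\Pi_j^0$. Then $A=KT_j$ has class $\le r$ and $AB^{-1}=0$, whereas $\operatorname{res}A=\operatorname{res}_{X'}(T_jK)>0$. So (1.1) cannot hold for all s.g.o.s of class $r$.

## Appendix. Integration of two overlapping expansions

**Lemma A.1.** *Let $d,b\in\mathbb Z$. Let $h(t,\mu)$ be continuous for $t,\mu\ge1$ and integrable in $t$ for each $\mu$. Assume:*

*(H) There are continuous functions $h_j$ on $(0,\infty)$ and a number $C_0\ge0$ such that, for each $M$ and all sufficiently large $J$,*

$$r_J(t,\mu):=h(t,\mu)-\sum_{j<J}t^{d-j}h_j(\mu/t)=O(t^{-M}\mu^{C_0}).$$

*(L) There are continuous functions $h^l(t)$ and numbers $N_L$ such that, for each $L$,*

$$h(t,\mu)-\sum_{l<L}\mu^{b-l}h^l(t)=O(t^{N_L}\mu^{b-L}).$$

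*Then each $h^l$ has an expansion in decreasing integer powers of $t$, and*

$$\int_1^\infty h(t,\mu)\,dt\sim\sum_{j\ge0}a_j\mu^{d+1-j}+\sum_{l\ge0}(a'_l\log\mu+a''_l)\mu^{b-l},$$

*where $a'_l$ is the coefficient of $t^{-1}$ in the expansion of $h^l$.*

*Proof. Step 1: expansion of $h_j$.* Fix $j$ and $L$. For $J>j$, choose numbers $\alpha_0,\dots,\alpha_{J-1}$ with $\sum_i\alpha_i2^{i(d-j')}=\delta_{jj'}$ for all $j'<J$. Apply (H) and (L) to

$$t^{j-d}\sum_i\alpha_ih(2^it,2^it\rho),\qquad t,\rho\ge1.$$

We find that $h_j(\rho)$ is a linear combination of the $\rho^{b-l}$, $l<L$, with coefficients depending on $t$, up to an error

$$O\big(t^{j-d+C_0-M}\rho^{C_0}+t^N\rho^{b-L}\big).$$

Here $N=\max\{1,\,j-d+N_L+b-L\}$ is independent of $M$ and $J$.

For $\rho\in[2^q,2^{q+2}]$, take $t=2^{q/(2N)}$. If $M$ is large, the error is $O(2^{q(b-L+1/2)})$. Compare the approximations for $q$ and $q+1$ on their common interval. By equivalence of norms in finite dimensions, their coefficients of $\rho^{b-l}$ differ by $O(2^{q(l-L+1/2)})$.

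These differences are summable in $q$. So the coefficients converge to limits $c_{jl}$, and

$$h_j(\rho)=\sum_{l<L}c_{jl}\rho^{b-l}+O(\rho^{b-L+1/2}).$$

Since $L$ is arbitrary, $h_j(\rho)\sim\sum_lc_{jl}\rho^{b-l}$ for $\rho\to\infty$.

*Step 2: the remainder.* Fix $L$. By (L) and Step 1, for $t\le\mu$,

$$r_J(t,\mu)=\sum_{l<L}\mu^{b-l}r_{J,l}(t)+O(t^N\mu^{b-L}),\qquad r_{J,l}=h^l-\sum_{j<J}c_{jl}t^{d-j-b+l}.\tag{A.1}$$

Now $N=\max\{N_L,\,d-b+L,\,0\}$, again independent of $J$.

Given $M'\ge0$, put $p=N+M'+1$, and compare (A.1) with (H) for $\mu\in[t^p,2t^p]$. Equivalence of norms gives

$$|r_{J,l}(t)|\le C\big(t^{p(l-b+C_0)-M}+t^{N-p(L-l)}\big)=O(t^{-M'})$$

when $M$ and $J$ are large. Hence $h^l(t)\sim\sum_jc_{jl}t^{d-j-b+l}$.

Split the integral of $r_J$ at $t=\mu^{1/(N+1)}$. Use (A.1) below this point, and (H) and the bounds on $r_{J,l}$ above it. For large $J$ we get

$$\int_1^\infty r_J\,dt=\sum_{l<L}\mu^{b-l}\int_1^\infty r_{J,l}\,dt+O(\mu^{b-L+1}).\tag{A.2}$$

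*Step 3: the homogeneous terms.* For large $J$, the function $h-r_J$ is integrable in $t$. Substituting $\rho=\mu/t$, we see that

$$\sum_{j<J}\mu^{d+1-j}\rho^{j-d-2}h_j(\rho)$$

is integrable on $0<\rho<1$ for every $\mu\ge1$. Taking $J$ distinct values of $\mu$ shows that each summand is integrable there. Thus

$$\int_1^\infty t^{d-j}h_j(\mu/t)\,dt=\mu^{d+1-j}\int_0^\mu\rho^{j-d-2}h_j(\rho)\,d\rho.$$

By Step 1, this has an expansion consisting of a multiple of $\mu^{d+1-j}$, multiples of the $\mu^{b-l}$, and the term $c_{jl}\mu^{b-l}\log\mu$ if $d-j-b+l=-1$. Together with (A.2), this proves the lemma. ∎

## References

[A62] S. Agmon, *On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems*, Comm. Pure Appl. Math. 15 (1962).

[BM71] L. Boutet de Monvel, *Boundary problems for pseudo-differential operators*, Acta Math. 126 (1971).

[BS85] J. Brüning and R. Seeley, *Regular singular asymptotics*, Adv. Math. 58 (1985).

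[E81] G. Eskin, *Boundary Value Problems for Elliptic Pseudodifferential Equations*, Amer. Math. Soc., 1981.

[FGLS96] B. Fedosov, F. Golse, E. Leichtnam and E. Schrohe, *The noncommutative residue for manifolds with boundary*, J. Funct. Anal. 142 (1996).

[G90] G. Grubb, *Pseudo-differential boundary problems in $L_p$ spaces*, Comm. Partial Differential Equations 15 (1990).

[G96] G. Grubb, *Functional Calculus of Pseudodifferential Boundary Problems*, 2nd ed., Birkhäuser, 1996.

[G99] G. Grubb, *Trace expansions for pseudodifferential boundary problems for Dirac-type operators and more general systems*, Ark. Mat. 37 (1999).

[G01] G. Grubb, *A weakly polyhomogeneous calculus for pseudodifferential boundary problems*, J. Funct. Anal. 184 (2001).

[G05] G. Grubb, *On the logarithm component in trace defect formulas*, Comm. Partial Differential Equations 30 (2005).

[G08] G. Grubb, *The local and global parts of the basic zeta coefficient for operators on manifolds with boundary*, Math. Ann. 341 (2008).

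[GSc01] G. Grubb and E. Schrohe, *Trace expansions and the noncommutative residue for manifolds with boundary*, J. Reine Angew. Math. 536 (2001).

[GS95] G. Grubb and R. Seeley, *Weakly parametric pseudodifferential operators and Atiyah–Patodi–Singer boundary problems*, Invent. Math. 121 (1995).

[GS96] G. Grubb and R. Seeley, *Zeta and eta functions for Atiyah–Patodi–Singer operators*, J. Geom. Anal. 6 (1996).

[Gu85] V. Guillemin, *A new proof of Weyl's formula on the asymptotic distribution of eigenvalues*, Adv. Math. 55 (1985).

[S67] R. Seeley, *Complex powers of an elliptic operator*, Proc. Sympos. Pure Math. 10 (1967).

[S69] R. Seeley, *The resolvent of an elliptic boundary problem*, and *Analytic extension of the trace associated with elliptic boundary problems*, Amer. J. Math. 91 (1969).

[Se24] J. Seiler, *Calculus for parametric boundary problems with global projection conditions*, arXiv:2410.12615.

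[VL57] M. I. Vishik and L. A. Lyusternik, *Regular degeneration and boundary layer for linear differential equations with small parameter*, Uspekhi Mat. Nauk 12 (1957).

[W84] M. Wodzicki, *Spectral asymmetry and noncommutative residue*, thesis, Steklov Institute, 1984.
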